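\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\sfe{\mathbb{S}^{n-1}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\Val{\operatorname{Val}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Characterization of monotone valuations]{A characterization of monotone valuations\\ via an inequality of Brunn--Minkowski type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52B45, 52A39; secondary: 52A20, 52A40}
\keywords{Convex body, valuation, monotonicity, Brunn--Minkowski inequality, mixed volume, area measure}

\begin{abstract}
We consider continuous, translation invariant valuations on the convex bodies of $\R^n$. We prove that such a valuation satisfies an inequality of Brunn--Minkowski type for all pairs of bodies with a common hyperplane projection if and only if its homogeneous components of degree at least two are monotone. In particular, the Brunn--Minkowski inequality implies monotonicity in every degree $k\ge2$. Colesanti, Hug and Saor\'{\i}n G\'omez proved this for $k=n-1$, and asked whether the converse holds for the integral of a function $f$ against the $k$th area measure. We show that the converse fails for every $2\le k\le n-2$, and that in this range no local condition on $f$ is equivalent to the Brunn--Minkowski inequality.
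\end{abstract}
\maketitle

\section{Introduction}

Let $\K^n$ be the space of \emph{convex bodies} (non-empty compact convex sets) in $\R^n$, $n\ge2$. We study functionals $\V:\K^n\to\R$ which are continuous in the Hausdorff metric, translation invariant, and \emph{valuations}, that is,
$$
\V(K\cup L)+\V(K\cap L)=\V(K)+\V(L)\qquad\text{whenever }K,L,K\cup L\in\K^n .
$$
They form a vector space $\Val$. By a theorem of McMullen \cite{McM77}, each $\V\in\Val$ is a sum $\V=\V_0+\dots+\V_n$, where $\V_k$ belongs to the subspace $\Val_k$ of valuations homogeneous of degree $k$. Examples of elements of $\Val_k$, $1\le k\le n-1$, are the mixed volumes $K\mapsto V(K[k],C_1,\dots,C_{n-k})$ and the functionals
\begin{equation}\label{F}
\F_f(K)=\int_{\sfe}f(x)\,\mathrm S_k(K,dx),
\end{equation}
where $f\in C(\sfe)$ and $\mathrm S_k(K,\cdot)$ is the $k$th area measure of $K$. The degree $k$ is suppressed in the notation $\F_f$. For $k=n-1$, every element of $\Val_k$ has the form \eqref{F}; see \cite{McM80}.

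A mixed volume $\V$ of degree $k$ has two basic properties. It is \emph{monotone}, meaning that $K\subseteq L$ implies $\V(K)\le\V(L)$. It also satisfies the \emph{Brunn--Minkowski inequality}: $\V\ge0$ and
\begin{equation}\label{BM}
\V((1-t)K_0+tK_1)^{1/k}\ge(1-t)\V(K_0)^{1/k}+t\V(K_1)^{1/k}
\end{equation}
for all $K_0,K_1\in\K^n$ and $t\in[0,1]$ (see \cite[Section 7.4]{Sch}). A consequence of \eqref{BM}, which makes sense without homogeneity or sign assumptions, is
\begin{equation}\label{min}
\V((1-t)K_0+tK_1)\ge\min\{\V(K_0),\V(K_1)\}.
\end{equation}

Colesanti, Hug and Saor\'{\i}n G\'omez \cite{CHS1} proved that, for $n\ge3$, a valuation $\V\in\Val_{n-1}$ satisfies \eqref{min} if and only if it is a mixed volume. By a result of McMullen \cite{McM90}, this is the same as being monotone. In \cite{CHS2} they turned to the functionals \eqref{F} of lower degree. For $f\in C^2(\sfe)$, let $Q(f,x)=\nabla^2f(x)+f(x)I$, where $\nabla^2$ is the spherical Hessian, and let $\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of $Q(f,x)$. They showed that $\F_f$ is monotone if and only if
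\begin{equation}\label{M}
\lambda_1+\dots+\lambda_{n-k}\ge0\qquad\text{at every }x\in\sfe .
\end{equation}
They also showed, for $k\ge2$, that \eqref{BM} implies monotonicity of $\F_f$, provided that $f$ is even or has second derivatives in a suitable sense. They asked whether, conversely, \eqref{M} implies \eqref{BM}.

Sufficient conditions have been found recently. Brauner and Ortega-Moreno \cite{BOM} proved \eqref{BM} for $\F_f$, $3\le k\le n-1$, if at each point either $\lambda_1\ge0$ or $\lambda_1+\dots+\lambda_{n-k+1}\ge\lambda_{n-1}$. They record the sufficiency of \eqref{M} as an open problem. Brauner, Ortega-Moreno and Schuster \cite{BOS} established Aleksandrov--Fenchel inequalities, in all degrees $2\le k\le n-1$, for averages of mixed volumes with $(n-1)$-dimensional disks as reference bodies. Earlier, Abardia and Wannerer \cite{AW} had obtained such inequalities for certain unitarily invariant valuations.

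Our main result extends the characterization in \cite{CHS1} to the whole space $\Val$. We say that $K_0$ and $K_1$ \emph{have a common projection} if their orthogonal projections onto some hyperplane coincide. For such pairs, mixed volumes satisfy the linear inequality
\begin{equation}\label{lin}
\V((1-t)K_0+tK_1)\ge(1-t)\V(K_0)+t\V(K_1),
\end{equation}
which for the volume goes back to Bonnesen (see \cite[Section 7.7]{Sch}).

\begin{theorem}\label{main}
Let $n\ge2$ and $\V\in\Val$. The following statements are equivalent.
\begin{itemize}
\item[(i)] \eqref{min} holds for all $t\in[0,1]$ and all $K_0,K_1$ with a common projection.
\item[(ii)] \eqref{lin} holds for all $t\in[0,1]$ and all $K_0,K_1$ with a common projection.
\item[(iii)] The homogeneous components $\V_2,\dots,\V_n$ are monotone.
\end{itemize}
\end{theorem}

No condition on $\V_0$ and $\V_1$ can appear, since they satisfy \eqref{lin} with equality. We state two consequences. The second contains the theorem of \cite{CHS1}, under a weaker hypothesis, and removes the regularity, symmetry and sign assumptions from the necessary conditions of \cite{CHS2}.

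\begin{cor}\label{cor1}
Let $k\ge2$. If $\V\in\Val_k$ satisfies \eqref{min} for all $K_0,K_1\in\K^n$ and $t\in[0,1]$, then $\V$ is monotone, non-negative, and satisfies \eqref{BM}.
\end{cor}

\begin{cor}\label{cor2}
Let $2\le k\le n-1$ and $f\in C(\sfe)$. Then $\F_f$ satisfies \eqref{min} for all pairs with a common projection if and only if $f$ is a uniform limit of $C^2$ functions satisfying \eqref{M}. For $k=n-1$, this means that $f$ is a support function.
\end{cor}

It is natural to ask whether the restriction to pairs with a common projection can be dropped from the equivalence. For the functionals \eqref{F} this is the question of \cite{CHS2} and \cite{BOM}. The answer is negative in all remaining degrees.

\begin{theorem}\label{counter}
Let $2\le k\le n-2$. There is an even, real analytic function $f$ on $\sfe$ which satisfies \eqref{M} with strict inequality, such that $\F_f$ violates \eqref{min}, and hence \eqref{BM}. Moreover, $f=f_1+f_2$, where both $\F_{f_1}$ and $\F_{f_2}$ satisfy \eqref{BM}.
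\end{theorem}

One might then look for a stronger differential inequality to replace \eqref{M}. Our last result shows that there is none.

\begin{theorem}\label{germ}
Let $2\le k\le n-2$, $2\le r\le\infty$ and $f\in C^r(\sfe)$. Suppose that the inequality in \eqref{M} is strict at a point $u\in\sfe$. Then there is $\tilde f\in C^r(\sfe)$ such that $\tilde f=f$ in a neighbourhood of $u$ and $\F_{\tilde f}$ satisfies \eqref{BM}.
\end{theorem}

Thus the function of Theorem \ref{counter} agrees, near each point, with a smooth function whose functional satisfies \eqref{BM}. Consequently, \emph{for $2\le k\le n-2$, no condition on the germs of $f$ characterizes \eqref{BM}}, and \eqref{M} is, up to its equality cases, the strongest local necessary condition. We do not obtain an explicit description of all valuations of these degrees that satisfy \eqref{BM}. Lemma \ref{criterion} gives only a reformulation as a global Poincar\'e type inequality.

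Theorem \ref{main} is proved in Section \ref{sec3}. Where \cite{CHS1,CHS2} use second variations and mollification, we cut polytopes by a moving hyperplane, which requires no regularity of the valuation. The idea is explained in a simple case in Section \ref{outline}. Theorems \ref{counter} and \ref{germ} are proved in Sections \ref{sec4} and \ref{sec5}. Two elementary facts about support functions are deferred to the Appendix.

\section{Preliminaries}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and norm of $\R^n$, $B$ for the closed unit ball, and $K|E$ for the orthogonal projection of $K$ onto a subspace $E$. For a real function $g$ we put $g^+=\max\{g,0\}$ and $g^-=(-g)^+$. Standard facts quoted without proof can be found in \cite{Sch}.

\subsection{Convex bodies}
Functions on $\sfe$ are identified with their positively $1$-homogeneous extensions to $\R^n$. The support function of $K$ is denoted by $h_K$. For $u\in\sfe$, we have $K|u^\perp=L|u^\perp$ if and only if $h_K=h_L$ on $u^\perp$. A function $h\in C^2(\sfe)$ is a support function if and only if $Q(h,\cdot)$ is positive semi-definite. It is the support function of a body of class $C^2_+$ if and only if $Q(h,\cdot)$ is positive definite. Such bodies are dense in $\K^n$.

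Let $\D$ be the vector space of differences of support functions. Its elements are Lipschitz functions, and it contains $C^2(\sfe)$. It is closed under pointwise maxima and minima, because $(h_K-h_L)^+=\max\{h_K,h_L\}-h_L$. We set
$$
\ell_u=h_{[0,u]}=\la\cdot,u\ra^+,\qquad u\in\sfe .
$$

Mixed volumes extend multilinearly to $\D$. If $f\in\D$, then
\begin{equation}\label{Fmixed}
\F_f(K)=nV(f,K[k],B[n-k-1]).
\end{equation}
For $g_1,\dots,g_n\in C^2(\sfe)$ we have
\begin{equation}\label{discr}
V(g_1,\dots,g_n)=\frac1n\int_{\sfe}g_n\,\mathsf D\big(Q(g_1,x),\dots,Q(g_{n-1},x)\big)\,dx,
\end{equation}
where $\mathsf D$ is the mixed discriminant. If $L_1,\dots,L_j$ lie in a $j$-dimensional subspace $E$, then
\begin{equation}\label{proj}
\binom njV(L_1,\dots,L_j,C_1,\dots,C_{n-j})=v_E(L_1,\dots,L_j)\,v_{E^\perp}(C_1|E^\perp,\dots,C_{n-j}|E^\perp),
\end{equation}
where $v_E$ is the mixed volume in $E$ (see \cite[Section 5.3]{Sch}).

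\subsection{Valuations and a theorem of Bernig and Fu}
Each $\V\in\Val_k$, $k\ge1$, has a \emph{polarization} $\overline\V:(\K^n)^k\to\R$. This map is symmetric and continuous, it is translation invariant and Minkowski linear in each argument, and $\overline\V(K[k])=\V(K)$ (see \cite[Section 6.3]{Sch}). We extend it to a multilinear form on $\D$, and use $K$ and $h_K$ interchangeably as arguments. By translation invariance, $\overline\V$ vanishes if one argument is a linear function.

We shall use the following result \cite[Theorem 2.12]{BF}.

\begin{theorem}[Bernig and Fu]\label{BF}
If $\V\in\Val$ is monotone, then $\V_1,\dots,\V_n$ are monotone.
\end{theorem}

The next lemma is a variant of Alesker's theorem \cite{Ale} that the Goodey--Weil distribution of a valuation is supported on the diagonal. We need it for non-smooth functions whose supports may touch.

\begin{lemma}\label{local}
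Let $k\ge2$, $\V\in\Val_k$ and $g_1,\dots,g_k\in\D$. If the product $g_1g_2$ vanishes identically, then $\overline\V(g_1,g_2,\dots,g_k)=0$.
\end{lemma}

\begin{proof}
Splitting into positive and negative parts, we may assume that $g_1,g_2\ge0$. Write $g_i=h_{K_i}-h_{L_i}$ for $i=1,2$. Let $C\in\K^n$, $\lambda>0$ and $h=h_{L_1+L_2+\lambda C}$. For $s,t\in[0,1]$, the function $h+sg_1+tg_2$ is the support function of a convex body $M_{s,t}$. The minimum of $h+sg_1$ and $h+tg_2$ is $h$, and their maximum is $h+sg_1+tg_2$. By Lemma \ref{union} and the valuation property,
$$
\V(M_{s,t})+\V(M_{0,0})=\V(M_{s,0})+\V(M_{0,t}).
$$
Comparing the coefficients of $st$ gives $\overline\V(g_1,g_2,h[k-2])=0$. Dividing by $\lambda^{k-2}$ and letting $\lambda\to\infty$, we get $\overline\V(g_1,g_2,C[k-2])=0$ for every $C$. Polarization in $C$ completes the proof.
\end{proof}

\section{Bodies with a common projection}\label{sec3}

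\subsection{Preparatory steps}
Suppose that $g\in\D$ vanishes on $u^\perp$, and let $R>0$ be a Lipschitz constant for $g$. Then $|g|\le R|\la\cdot,u\ra|$, and hence
\begin{equation}\label{split}
g=\min\{g^+,R\ell_u\}-\min\{g^-,R\ell_u\}+\min\{g^+,R\ell_{-u}\}-\min\{g^-,R\ell_{-u}\}.
\end{equation}
The four terms belong to $\D$, and the product of any two of them is zero. For $\V\in\Val$ we define
$$
\V^u(K)=\sum_{k=1}^nk\,\overline\V_k(\ell_u,K[k-1]).
$$

\begin{lemma}\label{segment}
For $\V\in\Val$, $K\in\K^n$ and $\lambda\ge0$, we have $\V(K+\lambda[0,u])=\V(K)+\lambda\V^u(K)$. Moreover, $\V^u(K)$ depends only on $K|u^\perp$.
\end{lemma}

\begin{proof}
Let $k\ge2$ and let $g\in\D$ vanish on $u^\perp$. Each term in \eqref{split} has zero product either with $\ell_u$ or with $\ell_u-\la\cdot,u\ra$. By Lemma \ref{local} and translation invariance,
\begin{equation}\label{ellg}
\overline\V_k(\ell_u,g,\cdot,\dots,\cdot)=0 .
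\end{equation}
The choice $g=\ell_u$ gives the first assertion. The choice $g=h_K-h_L$, where $K|u^\perp=L|u^\perp$, gives the second.
\end{proof}

The following lemma is the key to the proof. For a polytope $P$ and $w\in\sfe$, we write
$$
P_t=\{y\in P:\la y,w\ra\le t\}.
$$
We call $w$ \emph{generic} for $P$ if the heights $\la p,w\ra$ of the vertices $p$ of $P$ are distinct.

\begin{lemma}\label{spline}
Let $P$ be an $n$-dimensional polytope, let $w$ be generic for $P$, and let $t_0<\dots<t_N$ be the heights of the vertices.
\begin{itemize}
\item[(a)] On each interval $[t_j,t_{j+1}]$ the map $t\mapsto h_{P_t}$ is affine, and $P_t=P$ for $t\ge t_N$.
\item[(b)] If $\V\in\Val$ and $\V_1=0$, then $t\mapsto\V(P_t)$ is of class $C^1$ on $(t_0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_j$ be the vertex of height $t_j$. Fix $x\in\R^n$ and put $\pi(y)=(\la y,w\ra,\la y,x\ra)\in\R^2$. The region below the graph of the function $t\mapsto h_{P_t}(x)$, $t\ge t_0$, is
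$$
\pi(P)+[0,\infty)\times(-\infty,0].
$$
This is a convex polyhedral set whose vertices are among the points $\pi(p_j)$. This proves (a). It also shows that the function can have a corner at $t_j$ only if $h_{P_{t_j}}(x)=\la p_j,x\ra$.

By (a), $\V(P_t)$ is a polynomial in $t$ on each interval. Fix $j\ge1$, put $h=h_{P_{t_j}}$, and let $a_+,a_-\in\D$ be the right and left derivatives of $t\mapsto h_{P_t}$ at $t_j$. We have just seen that $(a_+-a_-)(h-\la p_j,\cdot\ra)=0$. The jump of the derivative of $\V(P_t)$ at $t_j$ equals
$$
\sum_{k=2}^nk\,\overline\V_k(a_+-a_-,h[k-1])=\sum_{k=2}^nk\,\overline\V_k\big(a_+-a_-,h-\la p_j,\cdot\ra,h[k-2]\big),
$$
and this is zero by Lemma \ref{local}.
\end{proof}

\subsection{Outline of the proof in a simple case}\label{outline}
Suppose that $\V\in\Val_k$, $k\ge2$, satisfies \eqref{BM} for all pairs and is positive on bodies with interior points. By Lemma \ref{spline}, the function $\V(P_t)^{1/k}$ is piecewise concave and of class $C^1$ on $(t_0,\infty)$. Hence it is concave. Since it is eventually constant, it is non-decreasing. Thus cutting off a piece of a polytope does not increase $\V$. Every convex body contained in $P$ can be approximated by repeated cuts, so $\V$ is monotone.

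Three further points have to be settled for Theorem \ref{main}. We must pass from \eqref{min} to \eqref{lin} without homogeneity (Lemma \ref{quasi}). We may only use cuts that preserve a projection (Lemma \ref{mono}). Finally, we must prove the converse (Lemma \ref{dirichlet}).

\subsection{Three lemmas}
Let us call $u\in\sfe$ \emph{admissible} for $\V$ if \eqref{lin} holds whenever $K_0|u^\perp=K_1|u^\perp$ and $t\in[0,1]$. The device of adding segments, used in the next proof, is classical for mixed volumes; compare \cite[Section 7.7]{Sch}.

\begin{lemma}\label{quasi}
If $\V\in\Val$ satisfies statement {\rm(i)} of Theorem \ref{main}, then $\R^n$ has a basis of admissible vectors.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $u\in\sfe$ for which $\V^u$ is not identically zero. It is open, since $\V^u(K)=\V(K+[0,u])-\V(K)$.

\smallskip
\noindent\emph{Case 1: $\Omega\ne\emptyset$.} Then $\Omega$ contains a basis, and it suffices to show that each $u\in\Omega$ is admissible. Let $K_0|u^\perp=K_1|u^\perp$ and $K_t=(1-t)K_0+tK_1$. By Lemma \ref{segment}, the number $c=\V^u(K_t)$ does not depend on $t$.

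Assume first that $c\neq0$. Choose $\lambda_0,\lambda_1\ge0$ with $\V(K_0)+\lambda_0c=\V(K_1)+\lambda_1c$, and apply \eqref{min} to the bodies $K_i+\lambda_i[0,u]$, $i=0,1$. We obtain
$$
\V(K_t)+\big((1-t)\lambda_0+t\lambda_1\big)c\ge(1-t)\big(\V(K_0)+\lambda_0c\big)+t\big(\V(K_1)+\lambda_1c\big),
$$
which is \eqref{lin}. If $c=0$, choose $M$ with $\V^u(M)\ne0$. The polynomial $\epsilon\mapsto\V^u((1-\epsilon)K_0+\epsilon M)$ is non-zero at $\epsilon=1$, and hence for all small $\epsilon>0$. We apply the previous step to the bodies $(1-\epsilon)K_i+\epsilon M$ and let $\epsilon\to0$.

\smallskip
\noindent\emph{Case 2: $\Omega=\emptyset$.} We show that $\V_k=0$ for each $k\ge2$, so that every $u$ is admissible. Separating degrees in $\V^u=0$ and polarizing, we see that $\overline\V_k$ vanishes whenever its first argument is a segment. By linearity and continuity, the same holds for zonoids. Every even $C^\infty$ function on $\sfe$ is a difference of support functions of zonoids (see \cite[Section 3.5]{Sch}). Hence $\overline\V_k$ vanishes whenever its first argument is such a function.

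Let $g_1,\dots,g_k\in C^\infty(\sfe)$, and assume that the support of $g_2$ lies in an open hemisphere. There is an even $\tilde g\in C^\infty(\sfe)$ which equals $g_1$ on the support of $g_2$. By Lemma \ref{local},
$$
\overline\V_k(g_1,g_2,\dots,g_k)=\overline\V_k(\tilde g,g_2,\dots,g_k)=0.
$$
A partition of unity removes the assumption on $g_2$. So $\V_k$ vanishes on all bodies with a $C^\infty$ support function, and by continuity $\V_k=0$.
\end{proof}

\begin{lemma}\label{mono}
Let $\V\in\Val$ with $\V_1=0$. If $\R^n$ has a basis of admissible vectors, then $\V$ is monotone.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_n$ be such a basis. By compactness, $\max_i|\la w,u_i\ra|$ is bounded away from zero for $w\in\sfe$. Hence there is $\theta\in(0,1)$ with the following property: for each $w\in\sfe$ there is an admissible $u$ such that
\begin{equation}\label{theta}
\|x+w\|\le2\theta\qquad\text{for all }x\in\sfe\cap u^\perp .
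\end{equation}
Fix $\delta>0$ with $(1+2\delta)\theta<1$. We claim that, for $A,M\in\K^n$ and $\rho>0$,
\begin{equation}\label{sandwich}
A+\rho B\subseteq M\subseteq A+(1+\delta)\rho B\quad\Longrightarrow\quad\V(A+\rho B)\le\V(M).
\end{equation}

Let $\mathcal P$ be the set of polytopes $P$ with $A+\rho B\subseteq P\subseteq A+(1+2\delta)\rho B$. Let $P\in\mathcal P$, let $w$ be generic for $P$, choose $u$ as in \eqref{theta}, and put $\tau=h_A(w)+\rho$. For $x\in\sfe\cap u^\perp$, choose $y\in P$ with $\la y,x\ra=h_P(x)\ge h_A(x)+\rho$. Then
$$
\la y,w\ra=\la y,x+w\ra-\la y,x\ra\le h_A(x)+h_A(w)+2\theta(1+2\delta)\rho-h_A(x)-\rho<\tau .
$$
Hence $y\in P_\tau$, and so $P_t|u^\perp=P|u^\perp$ for all $t\ge\tau$. Since $u$ is admissible, Lemma \ref{spline} shows that $t\mapsto\V(P_t)$ is piecewise concave and of class $C^1$ on $[\tau,\infty)$. Its derivative is therefore non-increasing. As the derivative vanishes for large $t$, it is non-negative. Thus
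$$
\V\big(\{y\in P:\la y,w\ra\le h_A(w)+\rho\}\big)\le\V(P).
$$
The polytope on the left again belongs to $\mathcal P$. It depends continuously on $w$, because the cutting half-space contains interior points of $P$. So the inequality holds for every $w\in\sfe$. Applying it successively along a dense sequence of directions, we obtain a decreasing sequence of polytopes converging to $A+\rho B$. This gives $\V(A+\rho B)\le\V(P)$. Since the body $M$ in \eqref{sandwich} is a limit of polytopes from $\mathcal P$, the claim follows.

Now let $K\subseteq L$, $\rho>0$ and $A_s=(1-s)K+sL$. If $0\le s\le s'\le1$ and $s'-s$ is smaller than a suitable positive constant, then $A_s\subseteq A_{s'}\subseteq A_s+\delta\rho B$. By \eqref{sandwich}, $\V(A_s+\rho B)\le\V(A_{s'}+\rho B)$. Finitely many such steps give $\V(K+\rho B)\le\V(L+\rho B)$, and we let $\rho\to0$.
\end{proof}

For the converse we use a level set argument, similar in spirit to the comparison principle of pluripotential theory \cite{BT}.

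\begin{lemma}\label{dirichlet}
Let $\W\in\Val_2$ be monotone and put $q=\overline\W$. If $g\in\D$ vanishes on a hyperplane $u^\perp$, then $q(g,g)\le0$.
\end{lemma}

\begin{proof}
First observe that
\begin{equation}\label{positive}
q(a,h_M)\ge0\qquad\text{for all }M\in\K^n\text{ and }a\in\D\text{ with }a\ge0.
\end{equation}
Indeed, $a=h_L-h_K$ with $K\subseteq L$, and \eqref{positive} is the first order term in $\epsilon$ of the inequality $\W(M+\epsilon L)\ge\W(M+\epsilon K)$.

By Lemma \ref{local}, the four terms in \eqref{split} are mutually orthogonal with respect to $q$. Replacing $u$ by $-u$ if necessary, we may therefore assume that $0\le g\le R\ell$, where $\ell=\ell_u$. Choose a support function $h_0$ such that $h_0+g$ is also a support function, and put $h=h_0+R\ell$. Let $N\ge1$ be an integer and $\delta=R/N$. Define
$$
G_j=(g-j\delta\ell)^+\quad(-1\le j\le N),\qquad a_j=G_j-G_{j+1}=\min\{G_j,\delta\ell\}\quad(-1\le j<N).
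$$
Then $G_0=g$, $G_N=0$ and $\delta\ell=a_{-1}\ge a_0\ge\dots\ge a_{N-1}\ge0$.

Let $0\le j\le N$. The function
$$
G_j+h=\max\{h_0+g,\,h_0+j\delta\ell\}+(R-j\delta)\ell
$$
is a support function. Wherever $G_j>0$, we have $\ell>0$ and $a_{j-1}=\delta\ell=\delta\la\cdot,u\ra$. Hence Lemma \ref{local} and translation invariance give $q(a_{j-1},G_j)=0$. Using this identity twice, and then \eqref{positive}, we obtain for $0\le j<N$
\begin{align*}
q(G_j,G_j)-q(G_{j+1},G_{j+1})&=q(a_j,G_j+G_{j+1})=q(a_j,G_j)\\
&=-q(a_{j-1}-a_j,G_j)\le q(a_{j-1}-a_j,h).
\end{align*}
Summing over $j$ and using \eqref{positive} once more, we arrive at
$$
q(g,g)\le q(a_{-1}-a_{N-1},h)\le\frac RN\,q(\ell,h).
$$
The assertion follows as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its corollaries}
Clearly (ii) implies (i).

Assume (i). By Lemma \ref{quasi}, there is a basis of admissible vectors for $\V$. These vectors are also admissible for $\V-\V_0-\V_1$, which is therefore monotone by Lemma \ref{mono}. Theorem \ref{BF} yields (iii).

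Assume (iii), and let $K_0|u^\perp=K_1|u^\perp$. Put $g=h_{K_1}-h_{K_0}$ and $K_t=(1-t)K_0+tK_1$. Then
$$
\frac{d^2}{dt^2}\V(K_t)=\sum_{k=2}^nk(k-1)\,\overline\V_k(g,g,K_t[k-2]).
$$
For fixed $t$ and $k\ge2$, the map $M\mapsto\V_k(M+K_t)$ is a monotone element of $\Val$. Its component of degree two is $M\mapsto\binom k2\overline\V_k(M,M,K_t[k-2])$, and this is monotone by Theorem \ref{BF}. Since $g$ vanishes on $u^\perp$, Lemma \ref{dirichlet} shows that each term of the sum is non-positive. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{main}, $\V$ is monotone. It vanishes on points, so $\V\ge0$. If $\V(K_0)$ or $\V(K_1)$ is zero, then \eqref{BM} follows from monotonicity and translation invariance. Otherwise put $\alpha_i=\V(K_i)^{1/k}$, and apply \eqref{min} to $K_0/\alpha_0$ and $K_1/\alpha_1$ with the parameter $t\alpha_1/((1-t)\alpha_0+t\alpha_1)$.
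\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{main}, the first condition holds if and only if $\F_f$ is monotone. By \cite[Theorem 1.4]{CHS2}, $\F_f$ is monotone if and only if $f$ is a uniform limit of $C^2$ functions satisfying \eqref{M}. For $k=n-1$ these are the $C^2$ support functions, whose uniform limits are exactly the support functions.
\end{proof}

\begin{remark}
Continuity cannot be omitted in Corollary \ref{cor1}. Let $2\le k\le n-1$, and let $\V(K)$ be the $k$th intrinsic volume of the face of $K$ in a fixed direction. This is a translation invariant valuation of degree $k$. It satisfies \eqref{BM}, because the face depends Minkowski linearly on $K$. It is not monotone, since it vanishes on balls.
\end{remark}

\section{Proof of Theorem \ref{counter}}\label{sec4}

In this section and the next, $2\le k\le n-2$ and $m=n-k$.

We first show that certain mixed volumes have the form \eqref{F}. Identities of this type for bodies of revolution were developed by Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}; see also \cite[Section 3]{BOS}. We include the short computation that we need.

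Let $e\in\sfe$, $\eta\in C^\infty([-1,1])$ and $h(x)=\eta(\la x,e\ra)$ for $x\in\sfe$. With $s=\la x,e\ra$ and $e_x=e-sx$, we have $\nabla s=e_x$ and $\nabla^2s=-sI$. Therefore
\begin{equation}\label{zonal}
Q(h,x)=b(s)I+\eta''(s)\,e_x\otimes e_x,\qquad b(s):=\eta(s)-s\eta'(s).
\end{equation}
The eigenvalues of $Q(h,x)$ are $b(s)$, counted $n-2$ times, and
$$
\varrho(s):=b(s)+(1-s^2)\eta''(s).
$$
If $b\ge0$ and $\varrho\ge0$, then $h$ is the support function of a body of revolution $C$. In this case we define $f_C(x)=\zeta(\la x,e\ra)$, where
$$
\zeta''=mb^{m-1}\eta'',\qquad\zeta(0)=b(0)^m,\qquad\zeta'(0)=0 .
$$

\begin{lemma}\label{revolution}
In this notation,
\begin{equation}\label{QfC}
Q(f_C,x)=b^mI+mb^{m-1}\eta''\,e_x\otimes e_x,
\end{equation}
and $\F_{f_C}(K)=nV(K[k],C[m])$ for all $K\in\K^n$. If $C$ is of class $C^2_+$, then $f_C$ satisfies \eqref{M} with strict inequality.
\end{lemma}

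\begin{proof}
Since $b'=-s\eta''$, we have $(\zeta-s\zeta')'=-s\zeta''=(b^m)'$. Hence $\zeta-s\zeta'=b^m$, and \eqref{QfC} follows from \eqref{zonal}. A mixed discriminant vanishes if a matrix of rank at most one occurs twice among its arguments. Expanding \eqref{zonal}, we thus get
$$
\mathsf D\big(Q(h_C,x)[m],A[k-1]\big)=\mathsf D\big(Q(f_C,x),I[m-1],A[k-1]\big)
$$
for every symmetric $A$. Let $K$ be of class $C^2_+$. We take $A=Q(h_K,x)$, multiply by $h_K(x)$ and integrate. By \eqref{discr} and \eqref{Fmixed}, this gives $\F_{f_C}(K)=nV(K[k],C[m])$. The identity extends to all $K$ by continuity. Finally, by \eqref{QfC}, a sum of $m$ eigenvalues of $Q(f_C,x)$ equals either $mb^m$ or $mb^{m-1}\varrho$.
\end{proof}

We now construct the example. Let $e_1,\dots,e_n$ be the standard basis. For $\epsilon\in(0,1)$, let $C_\epsilon$ and $L_\epsilon$ be the ellipsoids whose support functions on $\sfe$ are
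$$
h_{C_\epsilon}(x)=\sqrt{1-(1-\epsilon^2)x_1^2},\qquad h_{L_\epsilon}(x)=\sqrt{\epsilon^2+x_2^2}.
$$
Put $f_1=f_{C_\epsilon}$, $f_2=h_{L_\epsilon}$ and $f=f_1+f_2$. These functions are even and real analytic. Both $\F_{f_1}$ and $\F_{f_2}$ are positive multiples of mixed volumes, so they satisfy \eqref{BM}. Since $Q(f_2,\cdot)$ is positive definite, Lemma \ref{revolution} shows that $f$ satisfies \eqref{M} strictly.

As $\epsilon\to0$, the body $C_\epsilon$ tends to the disk $B_0=B\cap e_1^\perp$, and $L_\epsilon$ tends to the segment $[-e_2,e_2]$. Hence, for each $K$,
$$
\tfrac1n\F_f(K)\longrightarrow\Phi(K):=V(K[k],B_0[m])+V(K[k],[-e_2,e_2],B[m-1]).
$$
It therefore suffices to show that $\Phi$ violates \eqref{min}.

For $J\subseteq\{1,\dots,n\}$ with $|J|=k$, let $E_J$ be the span of the $e_j$ with $j\notin J$. The projection $B_0|E_J$ is the unit ball of $E_J$ if $1\in J$, and has dimension $m-1$ otherwise. The projection $[-e_2,e_2]|E_J$ is a segment of length $2$ if $2\notin J$, and a point otherwise. By multilinearity and \eqref{proj}, there are constants $\alpha,\beta>0$ such that
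$$
\Phi\Big(\sum_{j=1}^ny_j[0,e_j]\Big)=\sum_{|J|=k}\big(\alpha\,\mathbf 1_{\{1\in J\}}+\beta\,\mathbf 1_{\{2\notin J\}}\big)\prod_{j\in J}y_j,\qquad y_1,\dots,y_n\ge0 .
$$
Since $k+2\le n$, we may consider the boxes
$$
P_T(y)=\sum_{j=1}^4y_j[0,e_j]+T\sum_{j=5}^{k+2}[0,e_j],\qquad y\in[0,\infty)^4,\ T>0,
$$
where the second sum is absent if $k=2$. Then
$$
\lim_{T\to\infty}T^{2-k}\,\Phi(P_T(y))=p(y):=\alpha y_1(y_2+y_3+y_4)+\beta(y_1y_3+y_1y_4+y_3y_4).
$$
For $y=(\delta,1/(\alpha\delta),0,0)$ and $z=(0,0,1,1/\beta)$, we have
$$
p(y)=p(z)=1,\qquad p\Big(\frac{y+z}2\Big)=\frac12+\frac{(\alpha+\beta)(1+\beta)}{4\beta}\,\delta .
$$
Choose $\delta>0$ so small that the last value is less than $1$. Since $\frac12P_T(y)+\frac12P_T(z)=P_T(\frac{y+z}2)$, the bodies $P_T(y)$ and $P_T(z)$ violate \eqref{min} for $\Phi$ when $T$ is large. They then violate \eqref{min} for $\F_f$ when $\epsilon$ is small. \qed

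\section{Proof of Theorem \ref{germ}}\label{sec5}

By Theorem \ref{counter}, a sum of two mixed volumes need not satisfy \eqref{BM}. We show that it does if the reference bodies have suitable projections onto one hyperplane. The underlying principle is that quadratic forms which are non-positive on a common hyperplane can be added. It was used for log-concave polynomials by Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}, and for mixed volumes in \cite{BOS}. Here the common hyperplane is supplied by a segment.

\begin{lemma}\label{criterion}
Let $\V\in\Val_k$ and $u\in\sfe$, and assume that $\V$ and $\V^u$ are positive on bodies of class $C^2_+$. Put $q_K(g,g')=\overline\V(g,g',K[k-2])$. Then $\V$ satisfies \eqref{BM} if and only if
\begin{equation}\label{poincare}
q_K(g,\ell_u)=0\quad\Longrightarrow\quad q_K(g,g)\le0
\end{equation}
for all $K$ of class $C^2_+$ and all $g\in\D$.
\end{lemma}

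\begin{proof}
Write $q=q_K$, $h=h_K$ and $\ell=\ell_u$. For $g\in C^2(\sfe)$ and small $|s|$, the function $h+sg$ is the support function of a body $K_s$ of class $C^2_+$. The second derivative of $\V(K_s)^{1/k}$ at $s=0$ has the sign of $q(g,g)q(h,h)-q(g,h)^2$. As $C^2_+$ bodies are dense, \eqref{BM} holds if and only if this quantity is non-positive for all $K$ of class $C^2_+$ and all $g\in C^2(\sfe)$. By continuity of $\overline\V$, we may equally allow all $g\in\D$. Since $q(h,h)>0$, the condition says that $q$ is non-positive on the hyperplane $\{g\in\D:q(g,h)=0\}$.

We have $q(\ell,h)=\V^u(K)/k>0$, and $q(\ell,\ell)=0$ by \eqref{ellg}. Suppose that $q$ is non-positive on the above hyperplane, and let $q(g,\ell)=0$. Choosing $s$ with $q(g+s\ell,h)=0$, we get $q(g,g)=q(g+s\ell,g+s\ell)\le0$. Conversely, assume \eqref{poincare}, and let $q(g,h)=0$. Choosing $s$ with $q(g+sh,\ell)=0$, we get $q(g,g)\le q(g+sh,g+sh)\le0$.
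\end{proof}

\begin{lemma}\label{sum}
Let $u\in\sfe$, and let $\mathcal C_1,\dots,\mathcal C_N$ be $m$-tuples of convex bodies. Suppose that the projection of each of these bodies onto $u^\perp$ is an $(n-1)$-dimensional ball. Then, for $c_1,\dots,c_N\ge0$, the valuation $K\mapsto\sum_ic_iV(K[k],\mathcal C_i)$ satisfies \eqref{BM}.
\end{lemma}

\begin{proof}
By \eqref{proj}, there are constants $\gamma_i>0$ such that
$$
V(g,\ell_u,K[k-2],\mathcal C_i)=\gamma_i\,V(g,\ell_u,K[k-2],B[m]),\qquad g\in\D,\ K\in\K^n .
$$
In particular, $V(\ell_u,K[k-1],\mathcal C_i)>0$ for $K$ of class $C^2_+$. Then also $V(K[k],\mathcal C_i)>0$, since $K$ contains a segment parallel to $u$. Each mixed volume $V(K[k],\mathcal C_i)$ satisfies \eqref{BM}, and hence \eqref{poincare}. The hyperplane appearing in \eqref{poincare} is the same for all $i$. So every non-zero combination with non-negative coefficients satisfies \eqref{poincare}, and Lemma \ref{criterion} applies.
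\end{proof}

Next we construct the building blocks. They realize the matrices $I-m\,\xi\otimes\xi$, which satisfy the inequality in \eqref{M} with equality.

\begin{lemma}\label{block}
Let $u,\xi\in\sfe$ be orthogonal. There is a body of revolution $C$, as in Section \ref{sec4}, such that $C|u^\perp=B|u^\perp$ and $Q(f_C,u)$ is a positive multiple of $I-m\,\xi\otimes\xi$.
\end{lemma}

\begin{proof}
Put $s_0=\sqrt3/2$. Choose a positive, non-increasing $C^\infty$ function $\psi$ on $[0,1)$ which equals $\sqrt{1-s^2}$ for $s\le1/2$ and for $s$ close to $1$, and which satisfies $\psi'(s_0)=0$. Let $b(s)=\psi(s)/\sqrt{1-s^2}$ on $[0,1)$, and $b=1$ on the rest of $[-1,1]$. Then $b$ is smooth and positive.

Define $\eta\in C^\infty([-1,1])$ by $\eta=1$ on $[-1,1/2]$ and $\eta''(s)=-b'(s)/s$ on $[1/2,1]$. Then $\eta-s\eta'=b$. We have $\varrho=1$ on $[-1,1/2]$ and near $1$, and
$$
\varrho(s)=b(s)-\frac{1-s^2}s\,b'(s)=-\frac{\sqrt{1-s^2}}s\,\psi'(s)\ge0,\qquad\tfrac12\le s<1 .
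$$
With the axis $e=s_0u+\frac12\xi$, the function $\eta$ therefore defines a convex body $C$.

For $x\in\sfe\cap u^\perp$ we have $\la x,e\ra\le1/2$, so $h_C(x)=1$. At $x=u$ we have $s=s_0$ and $e_x=\xi/2$, and $\varrho(s_0)=0$ means that $\eta''(s_0)=-4b(s_0)$. Now \eqref{QfC} gives $Q(f_C,u)=b(s_0)^m(I-m\,\xi\otimes\xi)$.
\end{proof}

We can now prove the theorem. Let $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis of $u^\perp$ consisting of eigenvectors of $Q(f,u)$, with eigenvalues $\lambda_1\le\dots\le\lambda_{n-1}$. By assumption, $\sigma=(\lambda_1+\dots+\lambda_m)/m>0$. For $1\le i\le m$, put $a_i=(\lambda_m-\lambda_i)/m\ge0$. Then $a_1+\dots+a_m=\lambda_m-\sigma$, and
$$
Q(f,u)-\sum_{i=1}^ma_i(I-m\,\xi_i\otimes\xi_i)
$$
has the eigenvalue $\sigma$ on $\xi_1,\dots,\xi_m$ and the eigenvalue $\lambda_i-\lambda_m+\sigma\ge\sigma$ on $\xi_i$ for $i>m$. So it is positive definite.

By Lemma \ref{block}, there are bodies $C_1,\dots,C_m$ with $C_i|u^\perp=B|u^\perp$, and numbers $c_i\ge0$, such that $h=f-\sum_ic_if_{C_i}$ satisfies $Q(h,u)>0$. Lemma \ref{extension} provides a convex body $L$ such that $h_L\in C^r(\sfe)$, $h_L=h$ near $u$, and $L|u^\perp$ is an $(n-1)$-dimensional ball. The function
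$$
\tilde f=h_L+\sum_{i=1}^mc_if_{C_i}
$$
is of class $C^r$ and equals $f$ near $u$. By \eqref{Fmixed} and Lemma \ref{revolution},
$$
\tfrac1n\F_{\tilde f}(K)=V(K[k],L,B[m-1])+\sum_{i=1}^mc_iV(K[k],C_i[m]).
$$
This functional satisfies \eqref{BM} by Lemma \ref{sum}. \qed

\appendix
\section{}

\subsection{Unions of convex bodies}
The following fact is well known.

\begin{lemma}\label{union}
Let $K,L\in\K^n$ and suppose that $h=\min\{h_K,h_L\}$ is convex. Then $K\cup L$ is convex, $h_{K\cup L}=\max\{h_K,h_L\}$, and $h_{K\cap L}=h$.
\end{lemma}

\begin{proof}
The body with support function $h$ consists of all $z$ with $\la z,\cdot\ra\le h$, so it equals $K\cap L$. The convex hull of $K\cup L$ has support function $\max\{h_K,h_L\}$. Suppose that it contains a point $z\notin K\cup L$. Choose $x,y\in\R^n$ with $\la z,x\ra>h_K(x)$ and $\la z,y\ra>h_L(y)$. Then $h_K(x)<h_L(x)$ and $h_K(y)>h_L(y)$. Hence $h_K=h_L$ at some point $w=(1-t)x+ty$ with $t\in(0,1)$, and
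$$
\la z,w\ra\le h(w)\le(1-t)h_K(x)+t\,h_L(y)<\la z,w\ra,
$$
a contradiction.
\end{proof}

\subsection{Extension of local support functions}
A positively $1$-homogeneous function which is locally convex on $\R^n\setminus\{0\}$ is convex on each line missing the origin. By continuity it is convex on $\R^n$, and thus it is a support function.

\begin{lemma}\label{extension}
Let $2\le r\le\infty$, $h\in C^r(\sfe)$ and $u\in\sfe$, and suppose that $Q(h,u)$ is positive definite. Then there is $L\in\K^n$ such that $h_L\in C^r(\sfe)$, $h_L=h$ near $u$, and $h_L$ is a positive constant on $\sfe\cap u^\perp$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a closed spherical cap centred at $u$, smaller than a hemisphere, on which $Q(h,\cdot)$ is positive definite. Fix $T>\max_{\sfe}|h|$. For $R>T+1$ and $t\in[T,T+1]$, the function
$$
\beta_t(x)=\beta(x)-t,\qquad\beta(x)=R(1-\la x,u\ra),\qquad x\in\sfe,
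$$
is the support function of a ball of radius $R-t$. Choose $R$ so large that $\beta_{T+1}>h$ on the boundary of $\Omega$. Note that $\beta_T<h$ near $u$.

Define $h_t=\max\{h,\beta_t\}$ on $\Omega$, and $h_t=\beta_t$ elsewhere. The homogeneous extension of $h_t$ is locally convex away from the origin, so $h_t$ is a support function. Let $\omega$ be a $C^\infty$ probability density supported in $[T,T+1]$, and define $L$ by $h_L=\int h_t\,\omega(t)\,dt$.

Near $u$ we have $h_L=h$. Outside $\Omega$ and near its boundary, $h_L=\beta-\int t\,\omega(t)\,dt$, which is a positive constant on $\sfe\cap u^\perp$. On $\Omega$ we have $h_L=\beta+\Theta(h-\beta)$, where $\Theta(y)=\int\max\{y,-t\}\,\omega(t)\,dt$ is of class $C^\infty$. Hence $h_L\in C^r(\sfe)$.
\end{proof}

\end{document}
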